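\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\runin}[1]{\par\vspace{0.25cm}\textbf{#1}}

\title{Random Order, Balanced Cycles:\\ A Short Proof of Best-of-Both-Worlds Guarantees\\ for Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman, Mauras, Narayan and Ponitka proved that, for agents with subadditive valuations, an allocation that is ex-ante $\half$-envy-free, ex-post $\half$-EFX and ex-post EF1 can be sampled in polynomial time. We give a short, self-contained proof of this theorem, with a simpler algorithm. The agents pick one item each in a uniformly random order, and the allocation is then completed by randomized envy cycles. The ex-ante guarantee follows from one inequality between two expectations, which holds initially by a pairing of the orders and is preserved by every step. The same inequality covers the original algorithm, and it lets us compute an explicit lottery of polynomial size.
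\end{abstract}

\section{Introduction}

We consider the division of $m$ indivisible items among $n$ agents, where agent $i$ assigns a value $v_i(S)$ to each set $S$ of items. An allocation is \emph{envy-free} (EF) if no agent values another agent's bundle above her own. Since such allocations need not exist, one usually asks only that envy disappear when some item is removed from the envied bundle (EF1 \cite{LMMS,Budish}), or when any item is removed from it (EFX \cite{CKMPSW}).

\runin{Best-of-both-worlds fairness.}
A lottery over allocations can be judged \emph{ex-ante}, by expected values, and \emph{ex-post}, by its individual outcomes. For additive valuations, ex-ante EF is compatible with ex-post EF1 \cite{FSV,Aziz}. For subadditive valuations, Feldman, Mauras, Narayan and Ponitka \cite{FMNP} obtained ex-ante $\half$-EF together with ex-post $\half$-EFX and EF1.

Their algorithm begins with the probabilistic serial rule and Birkhoff--von Neumann rounding, and continues with a randomized envy cycles procedure. Its analysis introduces \emph{stochastic coverage}, an order on collections of random variables, and proves a coverage relation by induction over the tree of all executions.

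\runin{Our contribution.}
We prove the same guarantees with a simpler first phase and an elementary analysis.

\vspace{0.1in}\noindent
\textbf{Main Result (Theorem~\ref{thm:main}):} For subadditive valuations, one round of picking in a uniformly random order, followed by randomized envy cycles, gives in polynomial time an allocation that is ex-ante $\half$-EF, ex-post $\half$-EFX and ex-post EF1.

\vspace{0.1in}
The proof is contained in Section~\ref{sec:main}, and differs from that of \cite{FMNP} in three ways.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\item The first phase is random serial dictatorship, a rule set aside in \cite{FMNP} because it is not ex-ante EF. We need no eating procedure, no rounding, and no strong separation property.
\item The second phase is analyzed by computing one expectation for one step. This replaces stochastic dominance, stochastic coverage and its extension lemma, and the induction over the execution tree.
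\item The random cycle is drawn from the whole envy graph, without passing to a strongly connected component. Apart from this small change, its construction is that of \cite{FMNP}, and we reprove it.
\end{enumerate}
Section~\ref{sec:ps}, which the main result does not use, applies the argument to the original algorithm. It also computes a lottery with at most $n(n-1)+1$ outcomes in polynomial time, answering a question from the concluding remarks of \cite{FMNP}.

\subsection{Our Techniques}

Fix two agents $i$ and $j$. Being ex-ante $\half$-EF means that the expected envy $v_i(X_j)-v_i(X_i)$ is at most the expected value $v_i(X_i)$. This inequality is not preserved from step to step, because a new item for $j$ can create envy without helping $i$. However, $j$ receives an item only when she is unenvied. The envy so created is therefore at most $\delta_i$, the value to $i$ of her best item left over after the first phase. We account for it in advance, by never counting the envy as less than $\delta_i$. We show that this \emph{floored envy} stays below $v_i(X_i)$ in expectation.

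\runin{The First Phase.}
We pair each order in which $j$ picks before $i$ with an order in which $i$ takes $j$'s place. The envy of $i$ in the first order is at most the margin by which her item exceeds $\delta_i$ in the second.

\runin{The Second Phase.}
Adding an item never raises the floored envy. When bundles move along a cycle, handing a bundle to $j$ raises it by at most what $i$ would gain from that bundle. It therefore suffices that all agents who envy a bundle are equally likely to receive it.

\subsection{Related Work}

\textbf{The Envy Cycles Procedure.}
The procedure is due to Lipton et al.~\cite{LMMS}. Plaut and Roughgarden \cite{PR} adapted it to obtain $\half$-EFX for subadditive valuations, and Amanatidis et al.~\cite{AMN} ran it after an initial picking phase. Our ex-post argument is the standard one from this line of work, in the form given in \cite{FMNP}. The idea of treating all agents who envy a bundle equally, by means of a stationary distribution, is also from \cite{FMNP}, where it is traced to MacQueen's circuit processes \cite{MacQueen}. Garg and Sharma \cite{GS} study other randomizations for additive valuations.

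\runin{Best-of-Both-Worlds Fairness.}
We know of no proof of the full theorem other than that of \cite{FMNP}. The closest later work is by Kavitha et al.~\cite{KPVVY}, who repeatedly give an envied set of unallocated items to a random agent who envies it. For monotone valuations they obtain ex-ante $\half$-EF with ex-post EFX, but leave some items unallocated. For complete allocations and subadditive valuations they obtain ex-ante $\frac13$-EF with ex-post $\half$-EFX. Both algorithms take pseudopolynomial time. Panchapakesan and Vaish \cite{PV} derive ex-ante EF lotteries from allocations that subsidies can make envy-free, and show that such allocations can be incompatible with EF1 for submodular valuations.

\runin{Random Serial Dictatorship.}
Connor et al.~\cite{Connor} show that this rule is ex-ante $\frac{1}{\sqrt2}$-EF, matching the limit found in \cite{FMNP}. We need a different inequality, which also involves the leftover items. Our proof of it combines two familiar tools: comparing pairs of orders, and the fact that extra pickers can only shrink the set of remaining items. We have not compared our pairing with the proofs in \cite{Connor}.

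\section{Preliminaries}

The agents are $[n]$ and the items are $[m]$. Each valuation $v_i:2^{[m]}\to\mathbb{R}_{\ge0}$ is given by a value oracle. It is monotone, and it is subadditive: $v_i(S\cup T)\le v_i(S)+v_i(T)$. We abbreviate $v_i(\{g\})$, $S\cup\{g\}$ and $S\setminus\{g\}$ to $v_i(g)$, $S+g$ and $S-g$.

An \emph{allocation} $X=(X_1,\dots,X_n)$ consists of disjoint bundles. It is \emph{complete} if they cover $[m]$, and it is a \emph{matching} if each has exactly one item. It is EF1 if, for all $i,j$ with $X_j\ne\emptyset$, some $g\in X_j$ satisfies $v_i(X_i)\ge v_i(X_j-g)$. It is $\half$-EFX if $2v_i(X_i)\ge v_i(X_j-g)$ for all $i,j$ and all $g\in X_j$.

\runin{Random allocations.}
A random allocation has a property \emph{ex-post} if every allocation in its support has it. It is \emph{ex-ante $\half$-EF} if $2\,\E[v_i(X_i)]\ge\E[v_i(X_j)]$ for all $i\neq j$. As usual, an algorithm may sample from an explicitly listed rational distribution.

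\runin{Envy graph.}
Agent $i$ \emph{envies} agent $k$, and the bundle $X_k$, if $v_i(X_k)>v_i(X_i)$. The \emph{envy graph} has an arc $(i,k)$ for each such pair. Cycles are always simple and directed. To \emph{eliminate} a cycle $C$ is to give $X_k$ to $i$, simultaneously for all $(i,k)\in C$.

\runin{Stationary distributions.}
Every finite Markov chain, irreducible or not, has a stationary distribution. For rational transition probabilities, one can be found in polynomial time by linear programming \cite{Schrijver}. This is the only outside result used in Section~\ref{sec:main}.

\section{The Main Result: Ex-Ante \texorpdfstring{$\half$}{1/2}-EF, Ex-Post \texorpdfstring{$\half$}{1/2}-EFX, Ex-Post EF1}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given any instance with subadditive valuations, returns a complete allocation that is ex-ante $\half$-EF, ex-post $\half$-EFX and ex-post EF1.
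\end{theorem}

If $m\le n$, assign the $m$ singletons and $n-m$ empty bundles to the agents by a uniformly random bijection. All bundles then have the same distribution and at most one item, so all three guarantees hold. From now on, $m>n$.

\subsection{The Envy Cycles Procedure}

The procedure starts from a matching. Let $\delta_i$ be the largest value that agent $i$ has for a single item outside this matching. This number stays fixed for the rest of the execution. Call the matching \emph{separated} if $v_i(X_i)\ge\delta_i$ for all $i$ (this is weak separation in \cite{FMNP}).

While some item is unallocated, the procedure takes one of two steps. If some agent is unenvied, it gives an unallocated item to such an agent (an \emph{item step}). Otherwise every vertex of the envy graph has an incoming arc, so there is a cycle, and the procedure eliminates one (a \emph{cycle step}). Neither step lowers any agent's value for her own bundle.

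\begin{lemma}\label{lem:expost}
Started from a separated matching, and whatever choices it makes, the procedure stops within $mn^2$ steps at a complete allocation that is $\half$-EFX and EF1.
\end{lemma}

\begin{proof}
A cycle step only permutes the bundles. Each agent on the cycle then envies fewer bundles than before, and every other agent envies the same number. Hence at most $n(n-1)$ cycle steps precede each of the $m-n$ item steps, which gives the bound.

Consider agents $i,j$ in the final allocation. If $X_j$ is a singleton, both conditions hold by monotonicity. Otherwise write $X_j=B+g$, where $g$ is the last item added to this bundle. Nobody envied $B$ at that time, so $v_i(B)\le v_i(X_i)$, which gives EF1. Also $v_i(g)\le\delta_i\le v_i(X_i)$. Subadditivity gives $v_i(X_j)\le2v_i(X_i)$, and $\half$-EFX follows by monotonicity.
\end{proof}

\begin{definition}[Floored envy]
At any moment of the procedure, and for $i\ne j$, let
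\[
u_i=v_i(X_i)\qquad\text{and}\qquad e_{ij}=\max\{\delta_i,\;v_i(X_j)-u_i\}.
\]
\end{definition}

Since $v_i(X_j)\le u_i+e_{ij}$, a random allocation is ex-ante $\half$-EF whenever
\begin{equation}\label{eq:inv}
\E[e_{ij}]\le\E[u_i]\qquad\text{for all }i\ne j. \tag{$\star$}
\end{equation}
We choose the matching so that \eqref{eq:inv} holds at the start, and the cycles so that it continues to hold.

\subsection{A Distribution over Matchings}

Each agent ranks the items by their values as singletons, breaking ties by index. In \emph{random serial dictatorship}, the agents are put in a uniformly random order, and each in turn takes her highest-ranked available item.

\begin{lemma}\label{lem:rsd}
Random serial dictatorship always produces a separated matching, and it satisfies \eqref{eq:inv}.
\end{lemma}

\begin{proof}
The leftover items were available at every turn, so the matching is separated.

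For a sequence $\rho$ of distinct agents, let $A(\rho)$ be the set of items that remain after these agents pick in that order. We first note that
\begin{equation}\label{eq:mono}
A(\tau)\subseteq A(\rho)\qquad\text{whenever $\rho$ is a subsequence of $\tau$.}
\end{equation}
Indeed, run the two sequences side by side. An agent who appears only in $\tau$ preserves the inclusion. If an agent appears in both and takes $g$ in the run of $\rho$, then in the run of $\tau$ either $g$ is already gone, or $g$ is also her top item in this smaller set and she takes it. Either way the inclusion is preserved.

Now fix $i\ne j$. Every order of $[n]$ can be written uniquely as $\sigma=P\,a\,Q\,b\,R$, where $\{a,b\}=\{i,j\}$ and $P,Q,R$ are possibly empty sequences. Put
\[
\sigma^*=P\,b\,R\,a\,Q .
\]
Then $(\sigma^*)^*=\sigma$, so $\sigma^*$ is uniformly random when $\sigma$ is. Writing each quantity as a function of the order, we claim that
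\begin{equation}\label{eq:pair}
e_{ij}(\sigma)\le\delta_i(\sigma)+u_i(\sigma^*)-\delta_i(\sigma^*).
\end{equation}
If $e_{ij}(\sigma)=\delta_i(\sigma)$, this follows from separation. Otherwise $i$ envies $j$, so $j$ picks before $i$. Thus $\sigma=P\,j\,Q\,i\,R$ and $\sigma^*=P\,i\,R\,j\,Q$, and we have
\begin{align*}
v_i(X_j(\sigma))&\le u_i(\sigma^*) &&\text{(both items are chosen from $A(P)$, the second by $i$),}\\
\delta_i(\sigma^*)&\le u_i(\sigma) &&\text{(in $\sigma$, agent $i$ chooses from $A(P\,j\,Q)\supseteq A(\sigma^*)$, by \eqref{eq:mono}).}
\end{align*}
Hence $e_{ij}(\sigma)=v_i(X_j(\sigma))-u_i(\sigma)\le u_i(\sigma^*)-\delta_i(\sigma^*)$, and \eqref{eq:pair} follows because $\delta_i(\sigma)\ge0$. On taking expectations in \eqref{eq:pair}, the two $\delta_i$ terms cancel and we obtain \eqref{eq:inv}.
\end{proof}

\subsection{A Distribution over Envy Cycles}

A random cycle $C$ in a directed graph is \emph{balanced} if there are numbers $p_k\ge0$ such that $\mathbb{P}[(i,k)\in C]=p_k$ for every arc $(i,k)$. In the envy graph, this says that each agent who envies $X_k$ receives it with the same probability $p_k$. The following construction is adapted from \cite{FMNP}.

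\begin{lemma}\label{lem:cycle}
If every vertex of a directed graph on $[n]$ has an incoming arc, then a balanced distribution over at most $n^2$ cycles can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $d_k$ be the in-degree of $k$. Consider the Markov chain that moves from $k$ to the tail of a uniformly random arc entering $k$, and let $\pi$ be a stationary distribution. Put flow $\pi_k/d_k$ on each arc $(i,k)$. The flow into a vertex $i$ is $\pi_i$, and the flow out of it is $\sum_{k:\,(i,k)\text{ is an arc}}\pi_k/d_k=\pi_i$ by stationarity. So the flow is a nonzero circulation.

While some flow remains, follow arcs of positive flow to find a cycle $C$, and subtract the least flow $w_C$ on $C$ from all its arcs. This leaves a circulation with smaller support, so at most $n^2$ cycles are found. Choose $C$ with probability $w_C/W$, where $W=\sum_C w_C$. The arc $(i,k)$ is then used with probability $\pi_k/(d_kW)$, which depends only on $k$.
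\end{proof}

\subsection{The Main Algorithm}

\begin{algorithm}[h]
\caption{Random Order, Balanced Cycles (for $m>n$).}\label{alg:main}
\begin{algorithmic}[1]
\State In a uniformly random order, each agent takes her highest-ranked available item.
\While{some item $g$ is unallocated}
\If{some agent is unenvied}
\State give $g$ to any such agent
\Else
\State eliminate a balanced random cycle of the envy graph (Lemma~\ref{lem:cycle})
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:step}
Fix $i\ne j$ and the execution so far. Let primes denote values after the next step, which is an item step or the elimination of a balanced cycle. Then $\E[e_{ij}'-e_{ij}]\le\E[u_i'-u_i]$.
\end{lemma}

\begin{proof}
We always have $u_i'\ge u_i$. In particular, $e_{ij}'\le e_{ij}$ whenever $j$'s bundle does not change.

\emph{Item step.} It suffices to show that $e'_{ij}\le e_{ij}$ also when $j$ receives the item $g$. In that case $j$ was unenvied, so $v_i(X_j+g)\le v_i(X_j)+v_i(g)\le u_i+\delta_i$. Thus $e_{ij}'=\delta_i\le e_{ij}$.

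\emph{Cycle step.} Let $\gamma_k=\max\{0,\,v_i(X_k)-u_i\}$. Agent $i$ can only move to a bundle $X_k$ that she envies. She does so with probability $p_k$, and gains $\gamma_k$. Agent $j$ moves to $X_k$ with probability $p_k$ or $0$, and if she does, then $e_{ij}'\le\max\{\delta_i,\gamma_k\}\le e_{ij}+\gamma_k$. Therefore
\[
\E[e_{ij}'-e_{ij}]\le\sum_k p_k\gamma_k=\E[u_i'-u_i].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main}. Its matching is separated by Lemma~\ref{lem:rsd}, so Lemmas~\ref{lem:expost} and~\ref{lem:cycle} give the ex-post guarantees and the running time. Append idle steps so that every execution has exactly $mn^2$ steps. Inequality \eqref{eq:inv} holds before the first step by Lemma~\ref{lem:rsd}, and each step preserves it by Lemma~\ref{lem:step}. At the end,
\[
\E[v_i(X_j)]\le\E[u_i]+\E[e_{ij}]\le2\,\E[v_i(X_i)]\qquad\text{for all }i\ne j.\qedhere
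\]
\end{proof}

\section{The Case of Probabilistic Serial}\label{sec:ps}

The proof above works for any distribution over separated matchings that satisfies \eqref{eq:inv}. We now check this for the first phase of \cite{FMNP}, and draw two consequences.

In one unit of \emph{probabilistic serial} \cite{BM}, each agent eats at unit speed, during the time interval $[0,1)$, from a favorite item among those not yet fully eaten. The amounts eaten can be computed in polynomial time. They form a nonnegative $n\times m$ matrix with row sums $1$ and column sums at most $1$. By the Birkhoff--von Neumann theorem \cite{Birkhoff,vN}, any such matrix can be written, in polynomial time, as a convex combination of polynomially many matchings.

\begin{lemma}\label{lem:ps}
The resulting random matching is always separated, and it satisfies \eqref{eq:inv}.
\end{lemma}

\begin{proof}
Fix $i\ne j$, and let $d$ be the largest value that $i$ has for an item not fully eaten at time $1$. A fully eaten item is used by every matching in the support, so $\delta_i\le d$. If $i$ and $j$ eat $a(t)$ and $b(t)$ at time $t$, then $v_i(a(t))\ge\max\{d,v_i(b(t))\}$. For uniform $t\in[0,1)$, the item matched to $i$ has the distribution of $a(t)$, and the item matched to $j$ has that of $b(t)$. Hence $u_i\ge d\ge\delta_i$ throughout the support, and
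\[
\E[e_{ij}]\le\E[\max\{d,v_i(X_j)\}]=\int_0^1\max\{d,v_i(b(t))\}\,dt\le\int_0^1v_i(a(t))\,dt=\E[u_i].\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:orig}
The Fair Envy Cycles algorithm of \cite{FMNP} has all the guarantees of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
That algorithm differs from Algorithm~\ref{alg:main} in two places. It starts from the matching of Lemma~\ref{lem:ps}, and it applies the construction of Lemma~\ref{lem:cycle} to a strongly connected component that no arc enters. The resulting cycle is balanced in the whole envy graph, with $p_k=0$ outside the component. So the proof of Theorem~\ref{thm:main} applies, with Lemma~\ref{lem:ps} in place of Lemma~\ref{lem:rsd}.
\end{proof}

Since \eqref{eq:inv} consists of only $n(n-1)$ linear constraints on the lottery, we can also reduce the support after every step, as Freeman et al.~\cite{FSV} do for additive valuations.

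\begin{proposition}\label{prop:support}
Suppose all values are rationals with at most $L$ bits. A lottery with the fairness guarantees of Theorem~\ref{thm:main}, supported on at most $n(n-1)+1$ complete allocations, can be computed deterministically in time polynomial in $n$, $m$ and $L$.
\end{proposition}

\begin{proof}
If $m\le n$, take the $n$ cyclic shifts of one assignment of the singletons and empty bundles, with equal probabilities. Let $m>n$. A \emph{state} is an allocation together with the numbers $\delta_1,\dots,\delta_n$. Call a list of states \emph{good} if some probability vector $q$ on it satisfies
\[
\sum_s q_s\,\bigl(u_i(s)-e_{ij}(s)\bigr)\ge0\qquad\text{for all }i\ne j.
\]
The matchings of Lemma~\ref{lem:ps} form a good list. Repeat the following $mn^2$ times.

First, replace each state by the at most $n^2$ outcomes of one step of the loop in Algorithm~\ref{alg:main}, leaving complete allocations as they are. The list remains good by Lemma~\ref{lem:step}. Next, compute a vertex $q$ of the polytope of feasible probability vectors, which takes polynomial time \cite{Schrijver}, and discard the states with $q_s=0$. There are $n(n-1)+1$ constraints besides nonnegativity, so at most that many states survive.

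The coefficients of each linear program have $O(L)$ bits, as they do not involve probabilities from earlier rounds. By Lemma~\ref{lem:expost}, the final states are complete, $\half$-EFX and EF1. The final $q$ satisfies \eqref{eq:inv}, so it is ex-ante $\half$-EF.
\end{proof}

\section{Concluding Remarks}

The ex-ante guarantee needs two things: a separated initial matching that satisfies \eqref{eq:inv}, and an equal chance at each bundle for the agents who envy it. We leave two questions. First, the stationary distribution is the only part of Algorithm~\ref{alg:main} that requires solving a linear system; can a purely combinatorial rule replace it? Second, our argument does not improve the ex-ante factor $\half$, and the question of \cite{FMNP} whether a larger factor is compatible with ex-post $\half$-EFX is not settled here.

\end{document}
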